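\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\access}{\mathsf{access}}
\newcommand{\setfinger}{\mathsf{setfinger}}
\newcommand{\movefinger}{\mathsf{movefinger}}

\title{Fringe-Balanced Contracting Straight-Line Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganardi (ESA 2021) showed that a straight-line program (SLP) of size $g$ can be made \emph{contracting} within size $\O(g)$, so that every variable $A$ has a derivation tree of height $\O(\log |A|)$. We strengthen this theorem by making the depth of a letter depend on its distance $d$ from the nearer end of $A$. For every fixed $k$ we compute in linear time a contracting SLP in which this depth is $\O(\log d+\alpha_k(|A|))$ for all original variables, where $\alpha_k$ is the $k$-th function of the inverse Ackermann hierarchy. Over a fixed alphabet we obtain the optimal depth $\O(\log d)$ in linear size. Over general alphabets this is impossible: the worst-case size needed for depth $\O(\log d)$ is $\Theta(g\log\alpha(N))$, where $N$ is the string length and $\alpha$ is the inverse Ackermann function.

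We also give a linear space data structure for finger search in SLP-compressed strings that accesses a letter, or moves the finger, at distance $d$ in worst-case time $\O(\log d)$. This answers a question left open by Ganardi.
\end{abstract}

\section{Introduction}

A \emph{straight-line program (SLP)} is a context-free grammar in which every variable derives exactly one string. SLPs can be exponentially smaller than the strings they describe, and many queries can be answered by walking down a derivation tree without decompression. The cost of such a walk is the depth of the leaf it reaches. One therefore wants to restructure a given SLP so that its leaves become shallow while its size stays about the same. Throughout, $g$ is the size of the given SLP and $N$ is the length of the longest string it defines.

\subsection{Balanced grammars}

Rytter \cite{Rytter} and Charikar et al.\ \cite{Charikar} obtained height $\O(\log N)$ with size $\O(g\log N)$. Ganardi, Je\.z and Lohrey \cite{GJL} reduced the size to $\O(g)$. Ganardi \cite{Ganardi} then showed that one can compute in linear time a \emph{contracting} SLP of size $\O(g)$, with right-hand sides of constant length, that defines all strings of the given SLP. Contracting means that each variable in the rule of $A$ has length at most $|A|/2$, so $A$ has height $\O(\log|A|)$. These results have since been carried over to run-length grammars \cite{NOU,Cicalese,DK}, and Duyster and Kociumaka \cite{DK} used contracting grammars to obtain optimal trade-offs for random access in almost all parameter regimes.

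A height bound treats all positions of a variable alike. In the \emph{fringe access problem} of Bille, Christiansen, Cording and G{\o}rtz \cite{BCCG} one asks for more: position $i$ of $A$ should be reached in time $\O(\log d)$, where
\[
d=\min\{i,\;|A|-i+1\}.
\]
The linear space solutions take time $\O(\log d+\log\log N)$ \cite{BCCG} and $\O(\log d+\log^{(t)}N)$ for any fixed $t$ \cite{Ganardi}, where $\log^{(t)}$ is the $t$-fold logarithm. Both add weighted ancestor structures to the grammar. We ask whether the grammar alone can provide such a guarantee.

\subsection{Main results}

An \emph{extension} of an SLP $\G$ is an SLP $\H$ that contains every variable of $\G$ and derives the same string from it, possibly by different rules. We call $\H$ \emph{fringe-balanced with slack $f$} if, for every variable $A$ of $\G$ and every position $i$, the $i$-th leaf below $A$ has depth $\O(\log d+f(|A|))$ in $\H$. If the depth is $\O(\log d)$ we just say \emph{fringe-balanced}. The latter bound is the best possible, since with right-hand sides of length at most $r$ only $r^\delta$ leaves can have depth at most $\delta$.

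Let $\alpha_2(n)=\Theta(\log n)$, $\alpha_3(n)=\Theta(\log^* n)$, $\alpha_4,\dots$ be the inverse Ackermann hierarchy and $\alpha$ the inverse Ackermann function (see Section~\ref{sec:slp}). The main theorem of \cite{Ganardi} is the case $k=2$ of the following result.

\begin{theorem}\label{thm:main}
Given $k\ge2$ and an SLP of size $g$, one can compute in time $\O(g\log k)$ a contracting extension of size $\O(g\log k)$ with constant-length right-hand sides that is fringe-balanced with slack $\alpha_k$. The hidden constants do not depend on $k$.
\end{theorem}

The slack can be removed, and for small alphabets this is free.

\begin{theorem}\label{thm:exact}
Given an SLP of size $g$ over $\Sigma=\{1,\dots,|\Sigma|\}$, one can compute a fringe-balanced contracting extension with constant-length right-hand sides
\begin{enumerate}
\item[(a)] in time and size $\O(g\log\alpha(N))$, and
\item[(b)] in time and size $\O(g)$ if $|\Sigma|\le g^{1/\alpha_k(g)}$ for a fixed $k\ge2$, in particular for every fixed alphabet.
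\end{enumerate}
\end{theorem}

It is natural to expect linear size for all alphabets. This is false. The bounds of Theorems~\ref{thm:main} and~\ref{thm:exact}(a) are tight, even for extensions that are not contracting and have arbitrarily long rules.

\begin{theorem}\label{thm:lower}
Let $C\ge1$. The constants hidden below do not depend on $C$ or $k$.
\begin{enumerate}
\item[(a)] For every $k\ge5$ there is an SLP such that every extension with depth at most $C(\log_2 d+\alpha_k(|A|))$ has size $\Omega(g\log k)$.
\item[(b)] There are SLPs with arbitrarily large $\alpha(N)$ such that every extension with depth at most $C(\log_2 d+1)$ has size $\Omega(g\log\alpha(N))$.
\end{enumerate}
\end{theorem}

We can also say exactly which slack is compatible with linear size.

\begin{corollary}\label{cor:iff}
Let $f\ge1$ be nondecreasing. All SLPs have fringe-balanced extensions with slack $f$ and size $\O(g)$ if and only if $f=\Omega(\alpha_k)$ for some $k$.
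\end{corollary}

Our last result concerns \emph{finger search} \cite{BCCG}. Here $\setfinger(i)$ and $\movefinger(i)$ place a finger on position $i$ of the compressed string, and $\access(i)$ returns the $i$-th letter. In linear space, the best known time for $\access$ and $\movefinger$ was $\O(\log d+\log^{(t)}N)$, where $d$ now denotes the distance from $i$ to the finger. Whether $\O(\log d)$ is possible was left open in \cite{Ganardi}. It is, over every alphabet.

\begin{theorem}\label{thm:finger}
An SLP of size $g$ for a string of length $N$ can be preprocessed in $\O(g)$ time and space so that $\setfinger$ takes time $\O(\log N)$, and $\access$ and $\movefinger$ take worst-case time $\O(\log d)$. Each finger occupies $\O(\log N)$ words.
\end{theorem}

All running times refer to the word RAM with word size $w\ge\log N$. The fringe bounds concern the variables of the given SLP. For the auxiliary variables of the extension we only prove the contracting property.

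\subsection{Overview of the proofs}

We first show that an SLP can be made contracting without increasing the depth of any leaf by more than a constant factor (Section~\ref{sec:contract}). The reduction to heavy trees and the use of peak nodes are from \cite{Ganardi}. We combine them with the pairing technique of functional random-access lists \cite{Okasaki}.

It then suffices to make the left fringes shallow (Section~\ref{sec:fringe}). Every variable is cut at $k+\O(1)$ scales, one for each level of the Ackermann hierarchy, as in the classical schemes for semigroup range queries \cite{Yao}. All but two of the resulting parts are inherited from its children or empty. Keeping the parts in a shared balanced tree therefore costs $\O(\log k)$ per variable. A factor $\log\alpha$ arises for a similar reason in Pettie's split-findmin structure \cite{Pettie}.

The lower bound (Section~\ref{sec:lower}) combines a recursion in the style of Davenport--Schinzel constructions \cite{HS} with the bit-reversal permutation, which is familiar from lower bounds for search trees and partial sums \cite{Wilber,HF}. For finger search (Section~\ref{sec:finger}) we cache a constant number of nodes of each size class around the finger. This is inspired by the ``hands'' of Blelloch, Maggs and Woo \cite{BMW} for degree-balanced trees.

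\section{Straight-line programs}\label{sec:slp}

An SLP $\G$ has exactly one rule $A\to\beta_1\dots\beta_r$ for each variable $A$. The \emph{symbols} $\beta_j$ are variables or letters, and no variable depends on itself. A symbol $\beta$ derives a string $\val\beta$ of length $|\beta|$. The \emph{size} $g$ is the total length of the right-hand sides, so $N\le2^g$. We write $\dep_\G(A,i)$ for the depth of the $i$-th leaf in the derivation tree of $A$. Inside $\O$-terms, $\log x$ means $\max\{1,\log_2x\}$.

We tacitly delete variables that derive the empty string and identify variables of length one with letters. An SLP is \emph{binary} if all right-hand sides have length two. To \emph{unroll} a rule $A\to\beta_1\dots\beta_r$ is to replace it by $A\to\beta_1A_2$, $A_2\to\beta_2A_3$, and so on, which puts $\beta_j$ at distance at most $j$ from $A$. By unrolling and bypassing unit rules we can make any SLP binary in linear time.

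Letters may carry positive weights $\|\cdot\|$, which extend additively to strings and variables. By default the weight is the length. A symbol $\beta$ in the rule of $A$ is \emph{heavy} if $\|\beta\|>\|A\|/2$, and \emph{light} otherwise. A rule is \emph{contracting} if all its variables are light, and an SLP is contracting if all its rules are. \emph{Expanding} a variable means replacing one occurrence by its right-hand side. If a heavy variable with a contracting rule is expanded, the resulting rule is contracting. In a contracting SLP the height of $A$ is at most $1+\log_2\|A\|$. It is also at most the number of letters in $\val A$.

For $x\ge1$ let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{(x)}(x)$, where the exponent denotes iteration. Thus $F_1(x)=2x$ and $F_2(x)=x2^x$, and $F_k(x)$ is monotone in $k$ and $x$. Define
\[
\alpha_k(n)=\min\{x\ge1\mid F_k(x)\ge n\},\qquad \alpha(n)=\min\{k\ge2\mid F_k(k)\ge n\}.
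\]
For $k\ge1$ we have $F_k(x)\ge2x$, and hence
\begin{equation}\label{eq:ack}
F_{k+1}(x)\ge F_k(2^{x-1}x),\qquad \alpha_{k+1}(n)\le1+\lceil\log_2\alpha_k(n)\rceil .
\end{equation}

\section{A lower bound for fringe-balanced SLPs}\label{sec:lower}

The lower bound only uses the left fringe.

\begin{proposition}\label{prop:lower}
Let $m=2^q\ge2$ and $b\ge32m$ be integers. There is an SLP $\G$ with $N\le F_{2m+1}(b)$ and the following property. If an extension $\H$ satisfies $\dep_\H(A,i)\le b(\log_2i+b)$ for all variables $A$ of $\G$ and all $i$, then $\H$ has size at least $qg/160$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:iff}]
Note that $d\le i$. For (a), take the largest power of two $m$ with $2m+1\le k$, and any $b\ge\max\{32m,C\}$. Then $\alpha_k(N)\le b$, so Proposition~\ref{prop:lower} applies. For (b), take $b=32m\ge C$, so that $\alpha(N)\le32m$. As $m$ grows, $\alpha(N)$ must be unbounded by Theorem~\ref{thm:exact}(a).

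One direction of the corollary is Theorem~\ref{thm:main}. Conversely, suppose that size $cg$ and depth $C(\log_2d+f(|A|))$ are always achievable. Fix $m=2^q$ with $q>160c$. Proposition~\ref{prop:lower} forces $Cf(F_{2m+1}(b))>b^2$ for all large $b$. Choosing $b=\alpha_{2m+1}(n)-1$ gives $f(n)=\Omega(\alpha_{2m+1}(n))$.
\end{proof}

\subsection{The hard grammar}

Let $h_0(b)=b+1$ and $h_{m+1}(b)=h_m^{(b^4)}(b)$. For $b\ge32$ we have $h_m(b)\le F_{2m}(b)$, because inductively $h_{m+1}(b)\le F_{2m+1}(b^4)\le F_{2m+2}(b)$ by \eqref{eq:ack}.

\begin{lemma}\label{lem:system}
For all $m\ge0$ and $b\ge32$ there are a set $Y$ with $1\le|Y|\le2^{m(h_m(b)-b)}$, integer levels $\lambda(y)\in(b,h_m(b)]$, partial injections $\varphi_0,\dots,\varphi_{m-1}$ on $Y$, and integers $b\le b_0(y)\le\dots\le b_{m-1}(y)$ for $y\in Y$, such that the following hold wherever they are defined:
\begin{enumerate}
\item[(i)] $\lambda(\varphi_z(y))<\lambda(y)$;
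\item[(ii)] $b_j(\varphi_z(y))=b_j(y)$ if $z\ge j$, and $\lambda(\varphi_z(y))\le b_j(y)$ if $z<j$;
\item[(iii)] $\sum_{y\notin\operatorname{dom}\varphi_z}b_z(y)^4=|Y|$ for every $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ take one element of level $b+1$. To pass from $m$ to $m+1$, let $c_0=b$ and $c_i=h_m(c_{i-1})$ for $1\le i\le b^4$. Let $Y_i$ be a system for the parameters $m$ and $c_{i-1}$. Its levels lie in $(c_{i-1},c_i]$.

Properties (i)--(iii) survive disjoint unions. By taking copies we may therefore give all $Y_i$ the same cardinality, namely the product of the original ones. Let $Y$ be their union, and raise the indices of all $\varphi_z$ and $b_z$ by one. Set $b_0(y)=b$. Let $\varphi_0$ map $Y_i$ bijectively to $Y_{i-1}$ for $i\ge2$, and leave it undefined on $Y_1$.

For $y\in Y_i$ and $j\ge1$ we have $\lambda(\varphi_0(y))\le c_{i-1}\le b_j(y)$. Moreover $b^4|Y_1|=|Y|$. The remaining conditions are immediate or inherited. Finally, $h=h_{m+1}(b)$ satisfies $b^4\le h-b$, so $|Y|\le b^42^{m(h-b)}\le2^{(m+1)(h-b)}$.
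\end{proof}

Fix $m=2^q$ and $b$ as in Proposition~\ref{prop:lower}, and a system as in the lemma. For $0\le n<m$ let $\tau(n)$ be obtained by reversing the $q$ bits of $n$. In particular $\tau(m-1)=m-1$. The SLP $\G$ has the rules
\[
V_{y,n}\;\to\;[_{y,n}\;\;V_{\varphi_{\tau(n)}(y),\,n+1}\;\;V_{y,\,n+1}\;\;]_{y,n}\qquad(y\in Y,\ 0\le n<m),
\]
where the brackets are letters and $n+1$ is taken modulo $m$. The \emph{first} variable is omitted if $\varphi_{\tau(n)}(y)$ is undefined. The \emph{second} variable is omitted if $n=m-1$. We add a start rule that concatenates all $V_{y,n}$, so $g\le5m|Y|$.

Along a path of a derivation tree the level never increases, and it drops whenever $n$ returns to $0$. Hence $\G$ is acyclic and $|V_{y,n}|\le4^{m\lambda(y)}$. With $h=h_m(b)$ we get
\[
N\le m|Y|4^{mh}\le2^{h^2}\le F_2(F_2(h))\le F_{2m}^{(3)}(b)\le F_{2m+1}(b).
\]

For $0\le j<m$, the \emph{$j$-successor} of $V_{y,n}$ is its first variable if $j\le\tau(n)$, and its second variable otherwise. This is an acyclic partial injection, so it partitions the $m|Y|$ variables $V_{y,n}$ into \emph{$j$-paths}.

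Consider a $j$-path $\pi$ with $M_\pi$ variables as a path in the derivation tree of its initial variable $A_\pi$. The \emph{target} of $\pi$ is the opening bracket of its last variable. The \emph{marks} of $\pi$ are the closing brackets of its $M_\pi$ variables. They all lie to the right of the target.

\subsection{Counting variables}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\delta_\pi$ be the depth of the target of $\pi$ below $A_\pi$ in $\H$. Sums over $\pi$ range over the $j$-paths for all $j$, so $\sum_\pi M_\pi=m^2|Y|$.

\medskip\noindent\emph{The targets are shallow.}
A $j$-path $\pi$ only applies maps $\varphi_z$ with $z\ge j$. By (ii), $b_j(y)$ has a constant value $b_\pi$ along it. Every variable that branches off to the left is obtained by a map $\varphi_z$ with $z<j$, and so has level at most $b_\pi$. The position of the target is therefore at most $M_\pi(1+4^{mb_\pi})$. Using $\log_2x\le x$ for $x=M_\pi/(8mb)$, and $32m\le b\le b_\pi$, we obtain
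\[
\delta_\pi\le b(\log_2M_\pi+2mb_\pi+1+b)\le\frac{M_\pi}{8m}+b\bigl(\log_2(8mb)+2mb_\pi+1+b\bigr)\le\frac{M_\pi}{8m}+b_\pi^3 .
\]
The path ends in some $V_{y,n}$ with $z=\tau(n)\ge j$ and $y\notin\operatorname{dom}\varphi_z$. The triple $(j,z,y)$ determines $\pi$, and $b_\pi\le b_z(y)$. So (iii) gives $\sum_\pi b_\pi^3\le m^2|Y|/b$, and altogether $\sum_\pi\delta_\pi\le m|Y|/4$.

\medskip\noindent\emph{Many pairs of marks lie in a common subtree.}
Unroll all rules of $\H$. The number of binary rules is at most the size of $\H$. The part of $\val{A_\pi}$ to the right of the target is now covered by at most $\delta_\pi$ subtrees, one for each rule on the old path to the target. Call their nodes the \emph{right nodes} of $\pi$.

Number the marks of $\pi$ from left to right. A \emph{pair} consists of two marks in the same subtree whose numbers differ by some $D\in\{1,2,4,\dots,m/2\}$. For each $D$ there are at least $M_\pi-\delta_\pi D$ pairs. The total number of pairs is thus at least
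\[
\sum_\pi(qM_\pi-m\delta_\pi)\ge qm^2|Y|/2 .
\]
Charge each pair to the variable at its lowest common ancestor. We show that no variable is charged more than $16m$ times. Then $\H$ has size at least $qm|Y|/32\ge qg/160$, as required.

\medskip\noindent\emph{A variable with many marks serves few values of $j$.}
Consider a right node that is labeled $X$ and contains a mark. The gaps between consecutive marks are well bracketed, and the partners of the marks lie outside the node. Hence, from its first mark on, the marks of the node are exactly the unmatched closing brackets of $\val X$. In particular, $X$ determines the last mark. For fixed $j$ this mark determines the $j$-path and a leaf below the node. As $X$ cannot occur below itself, there is at most one such node for each $j$.

For $\ell\ge1$, let $J_\ell$ be the set of those $j$ for which this node exists and has more than $\ell$ marks. If $j<j'$ belong to $J_\ell$, the two paths share $\ell+1$ consecutive variables. So there are $\ell$ cyclically consecutive values $n$ with $\tau(n)\notin[j,j')$.

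Let $2^r$ be the largest power of two not exceeding $\min\{\ell,m\}$. Any $2^r$ cyclically consecutive values $n$ realize all patterns of the lowest $r$ bits. Thus $\tau(n)$ hits each of the $2^r$ aligned intervals of length $m/2^r$. It follows that $j'-j<2m/2^r$, and therefore
\begin{equation}\label{eq:share}
|J_\ell|\le\frac{4m}{\min\{\ell,m\}} .
\end{equation}

Finally, let $X\to X_1X_2$. A node labeled $X$ that receives a charge has marks below both children. The number $u$ of marks below $X_2$ is then the number of unmatched closing brackets of $\val X$ that lie in its suffix $\val{X_2}$, which depends only on $X$. The node receives at most $\min\{D,u\}$ pairs of difference $D$, and if it receives any, it has more than $\max\{D,u\}$ marks. With $u'=\min\{u,m\}$, inequality \eqref{eq:share} bounds the total charge of $X$ by
\[
\sum_{D}4m\cdot\frac{\min\{D,u'\}}{\max\{D,u'\}}\le16m. \qedhere
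\]
\end{proof}

\section{Transformation into contracting SLPs}\label{sec:contract}

The next proposition lets us postpone the contracting property until the end. Its proof is self-contained, so it also reproves the main theorem of \cite{Ganardi}.

\begin{proposition}\label{prop:contract}
Given a binary SLP $\G$ of size $g$, one can compute in linear time a contracting extension $\H$ of size $\O(g)$ with constant-length right-hand sides such that $\dep_\H(A,i)=\O(\dep_\G(A,i))$ for all variables $A$ of $\G$ and all $i$.
\end{proposition}

In a forest with labeled nodes, the \emph{word} of a node $v$ is the sequence of labels on the path from $v$ up to its root.

\begin{lemma}\label{lem:forest}
Given a forest $T$ with $n$ nodes labeled by weighted letters, one can compute in linear time a contracting SLP of size $\O(n)$ with constant-length right-hand sides that defines the words of all nodes. In each of these words the $j$-th letter has depth $\O(j)$.
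\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:contract}]
We follow \cite[Section~3.1]{Ganardi} and keep track of depths. Form the forest in which the parent of a variable is its heavy child, if it has one. Let $R\to\beta_1\beta_2$ be the rule of the root of the tree containing $A$. Both $\beta_1$ and $\beta_2$ are light. Then $A$ derives $P_A\beta_1\beta_2Q_A$, where $P_A$ and $Q_A$ are the sequences of light symbols branching off to the left and to the right of the heavy path from $A$ to $R$.

Label each variable by its light left child, if it has one and is not a root, and bypass the unlabeled nodes. Every nonempty $P_A$ is a word of this forest. Lemma~\ref{lem:forest}, with the symbols of $\G$ as letters weighted by their lengths, provides variables for these words. Its mirror image provides variables for the $Q_A$.

Give $A$ the rule $A\to P_A\beta_1\beta_2Q_A$, and expand $P_A$ or $Q_A$ if it is heavy. All symbols of $\G$ in this rule have length at most $|A|/2$, so the rule is contracting. In the rules from the lemma, only variables of $\G$ can be heavy variables. We expand each such occurrence once.

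Suppose a path of $\G$ leaves the heavy path from $A$ by its $j$-th edge. It then enters $\beta_1$, $\beta_2$, one of the first $j$ symbols of $P_A$, or one of the last $j$ symbols of $Q_A$. In $\H$ this takes $\O(j)$ steps. Summing over the heavy paths that are visited proves the depth bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
We construct forests $T_0=T,T_1,\dots$, where $T_\ell$ has at most $n/2^\ell$ nodes. The label $e_v$ of a node $v$ of $T_\ell$ is a symbol that derives at most $2^\ell$ letters, and exactly $2^\ell$ letters unless $v$ is a root. A variable $Z_{\ell,v}$ will derive the word of $v$ in $T_\ell$. Let $W(v)$ be the weight of that word.

Choose \emph{peaks} in $T_\ell$ from the roots downwards, and write $\hat v$ for the lowest peak among $v$ and its ancestors. Every root is a peak. A node $v$ with parent $u$ is a peak if $W(v)\ge2W(\hat u)$. Let $T'$ be $T_\ell$ without its peaks. The word of a node $v$ in $T'$ has weight $W(v)-W(\hat v)<W(v)/2$.

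The nodes of $T_{\ell+1}$ are the nodes of even depth in $T'$ or those of odd depth, whichever are fewer. The new parent of such a node $v$ is its grandparent in $T'$. Its new label is a variable with right-hand side $e_ve_u$, where $u$ is its parent in $T'$. If there is no such parent, the label remains $e_v$. Now the word of any node $v$ of $T'$ can be written as a sequence $\langle v\rangle$ of one or two labels of $T_\ell$, possibly followed by one variable $Z_{\ell+1,v'}$. For a peak $v$ put $\langle v\rangle=\varepsilon$.

For a node $v$ of $T_\ell$, let $u$ be the parent of $\hat v$ and let $x$ be the parent of $\hat u$. We introduce the rule
\[
Z_{\ell,v}\;\to\;\langle v\rangle\;e_{\hat v}\;\langle u\rangle\;e_{\hat u}\;Z_{\ell,x},
\]
truncated if $u$ or $x$ does not exist. All $Z$-variables in it are light, since $\langle v\rangle$ and $\langle u\rangle$ weigh less than $W(v)/2$, and $W(x)<W(\hat u)\le W(\hat v)/2$.

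It remains to treat the label variables. Such a variable $X$ of $T_\ell$ has a binary derivation tree of height at most $\ell$. Expanding heavy variables as long as possible gives a contracting rule $X\to\beta_1\dots\beta_r$ with $r\le\ell+1$. Split it at a weighted median into $X\to U\beta_iU'$ with $\|U\|,\|U'\|\le\|X\|/2$, and define $U$ and $U'$ recursively in the same way. The new rule of $X$ is contracting and has length at most three. All heavy variables that remain anywhere are labels, and we expand each of them once. The total time is $\O(\sum_\ell(\ell+1)^2n/2^\ell)=\O(n)$.

In every $Z$-rule each $Z$-variable is preceded by a label. So the path to the $j$-th letter contains at most $j$ of the $Z$-variables. If it then enters a label of $T_\ell$ with $\ell\ge1$, it has passed a label of a non-root node of $T_{\ell-1}$ on its left, and $2^{\ell-1}\le j$. The label entered thus derives at most $2j$ letters and has height at most $2j$.
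\end{proof}

\section{Transformation into fringe-balanced SLPs}\label{sec:fringe}

Let $t_r=2^{2^r}$. We reduce Theorems~\ref{thm:main} and~\ref{thm:exact} to the following one-sided statement.

\begin{proposition}\label{prop:left}
Let $k\ge2$ and $s=t_{r_0}\ge2^{k^2}$. Let $\G$ be a binary SLP of size $g$ with $g_s$ variables of length less than $s$. In time $\O(g\log k+g_s\log\log s)$ one can compute a binary extension $\H$ such that, for every variable $A$ of $\G$,
\[
\dep_\H(A,i)=\begin{cases}\O(\log i)&\text{if }i\le s,\\ \O(\log i+\alpha_k(|A|))&\text{if }i>s.\end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
By Proposition~\ref{prop:contract}, pass to a contracting SLP with constant-length right-hand sides. Apply Proposition~\ref{prop:left} to its binary form and, separately, to the mirror image. This gives a left and a right version of each variable.

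In each contracting rule $A\to\beta_1\dots\beta_r$, replace a variable $\beta_j$ by its left version if at most as many letters precede it as follow it. Otherwise use its right version. In the first case at least $|A|/4$ letters follow $\beta_j$, so every position $i$ of $A$ inside $\beta_j$ satisfies $i\le4d$. The second case is symmetric. Hence the depth is $\O(\log d+\alpha_k(|A|))$, and it is $\O(\log d)$ if $d\le s/4$. In particular it is always $\O(\log d)$ when $\alpha_k(N)\le\log_2s$. A final application of Proposition~\ref{prop:contract} makes the SLP contracting and preserves these bounds.

For Theorem~\ref{thm:main} take the least admissible $s$, so that $\log\log s=\O(\log k)$. For Theorem~\ref{thm:exact}(a) do the same with $k=\alpha(N)$. Then $\alpha_k(N)\le k\le\log_2s$.

For Theorem~\ref{thm:exact}(b) use level $k+3$ and the least admissible $s$ with $\log_2s\ge\alpha_{k+3}(N)$. We have $N\le2^g$, and $F_{k+1}(x)\ge F_k(F_k(x))\ge2^{F_k(x)}$ for $x\ge2$. Thus $\alpha_{k+1}(N)\le\max\{2,\alpha_k(g)\}$. Two applications of \eqref{eq:ack} give $s=\O(\log^2\alpha_k(g))$. For large $g$ this implies $s\le\alpha_k(g)/2$ and $|\Sigma|^s\le\sqrt g$.

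Before applying Proposition~\ref{prop:left}, merge the variables of length less than $s$ that derive the same string. This takes linear time, because their strings, read in base $|\Sigma|+1$, are integers of magnitude $\O(g)$ that can be computed bottom-up. Afterwards $g_s\le s\sqrt g$, so the cost is $\O(g)$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:left}. Long rules are always unrolled. Some variables will be declared \emph{closed}. At the very end we apply Proposition~\ref{prop:contract} to the whole SLP built so far, add a disjoint copy of the result, and give every closed variable the rule of its copy. This costs a constant factor, and a closed variable $X$ then has height $\O(\log|X|)$.

\subsection{Lists}

A \emph{list} is a sequence of symbols, called \emph{pieces}, that derives a string. Each piece is either an \emph{item} supplied from outside or a \emph{block}. Blocks are closed variables, and we require that a block starting at position $p$ has length at most $p^2$. This condition is preserved when something is prepended to the list. A list is stored as a chain of rules $X\to\beta X'$, so lists can share suffixes.

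Zone $0$ consists of position $1$, and zone $r\ge1$ consists of the positions in $[t_{r-1},t_r)$. To \emph{regroup a list up to $\rho$}, consider for each zone $r\le\rho$ the pieces that lie entirely inside it. If there are at least two, replace them by a new block deriving their concatenation. This block starts at some $p\ge t_{r-1}$ and is shorter than $t_r\le p^2$. Afterwards at most two pieces start in each of these zones.

\begin{lemma}\label{lem:lists}
Given a forest with $n$ nodes labeled by items of known positive lengths, one can compute in time $\O(n)$ an SLP containing a list for the word of every node. In each of these lists, position $i$ lies in one of the first $\O((\log\log i)^4)$ pieces.
\end{lemma}

\begin{proof}
Decompose the forest into paths by joining every inner node to a child of maximal height. If the top node of a path with $L$ nodes has a parent, then the path of that parent has more than $L$ nodes.

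Number the nodes of a path $0,\dots,L-1$ from the top. For the node $v$ with number $x$, let $\rho(v)$ be the largest power of two such that $\rho(v)^2$ divides $x$ and $\rho(v)^2\le L$. To obtain the list of $v$, prepend its item to the list of its parent and regroup up to $\rho(v)$.

Let $n_\rho(v)$ be the number of pieces in the list of $v$ that start before position $t_\rho$, where $\rho$ is a power of two. Prepending raises this number by at most one, and regrouping never raises it. On a path with at least $\rho^2$ nodes, the top node and every $\rho^2$-th node after it regroup at least up to $\rho$. So all nodes of such a path satisfy
\begin{equation}\label{eq:count}
n_\rho(v)\le2\rho+2+\rho^2 .
\end{equation}
The shorter paths met on the way up from any node have distinct lengths, and so contain fewer than $\rho^4$ nodes in total. Thus $n_\rho(v)=\O(\rho^4)$ for all $v$. Choosing the least $\rho$ with $t_\rho>i$ proves the claim about position $i$.

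At $v$ we rewrite only the pieces starting before $t_{\rho(v)}$ and share the others. This costs $\O(\rho(v))$ plus a constant for each piece eliminated. On a path with $L$ nodes the values $\rho(v)$ sum to at most $\sum_\ell2^\ell\cdot2L/4^\ell=\O(L)$. Let $\rho$ be the largest of them. By \eqref{eq:count}, $n_\rho=\O(L)$ at the parent of the top node, if there is one. Each node of the path adds at most one to $n_\rho$, and each eliminated piece subtracts one. Hence $\O(L)$ pieces are eliminated on the path.
\end{proof}

\paragraph{Short variables.}
Call a symbol of $\G$ \emph{short} if its length is less than $s$, and \emph{long} otherwise. We represent short variables by lists whose items are letters. For a short variable $A\to BC$, concatenate the lists of $B$ and $C$, regroup up to $r_0$, and make the result the new right-hand side of $A$. This costs $\O(r_0)=\O(\log\log s)$. Position $i$ lies in one of the first $\O(\log\log i)$ pieces, which is a letter or a block of length at most $i^2$. So its depth is $\O(\log i)$.

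\subsection{Cutting the long variables}

For $x\in\{1,2,\dots,\infty\}$ we define a cut position $\cut_x(\beta)\in[0,|\beta|]$ for every symbol of $\G$. For a letter it is $0$ if $x=1$, and $1$ otherwise. For a rule $A\to BC$ of $\G$ let
\[
\cut_x(A)=\begin{cases}\cut_x(B)&\text{if }x\le|B|,\\ |B|+\cut_x(C)&\text{otherwise.}\end{cases}
\]
By induction, $\cut_x(A)$ is nondecreasing in $x$. It equals $0$ for $x=1$, equals $|A|$ for $x>|A|$, and is at least $x$ for $2\le x\le|A|$.

Let $K=k+2$. We use nested sets of \emph{thresholds} $S_0\subseteq S_1\subseteq\dots\subseteq S_K$, where $S_0=\{1\}$, $S_1=\{1,s\}$, and
\[
S_j=\{1\}\cup\{t_r\mid r=F_{K-j}^{(n)}(r_0)\text{ for some }n\ge0\}\qquad(2\le j\le K).
\]
By the definition of the hierarchy they have the following properties.
\begin{enumerate}
\item[(T1)] The set $S_K$ consists of $1$ and all $t_r$ with $r\ge r_0$.
\item[(T2)] For $2\le j<K$, fewer than $r$ elements of $S_{j+1}$ lie strictly between $t_r\in S_j$ and its successor in $S_j$.
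\item[(T3)] At most $2\alpha_{k+1}(n)+1$ elements of $S_2$ are at most $n$. This holds because $F_k^{(2x)}(r_0)\ge F_k^{(x)}(x)=F_{k+1}(x)$.
\end{enumerate}

For a long variable $A$ let $\sigma_j(A)$ be the largest element of $S_j$ not exceeding $|A|$, and let $\sigma_{K+1}(A)=\infty$. For $0\le j\le j'\le K+1$ let $A[j,j']$ be the factor of $\val A$ between the cuts at $\sigma_j(A)$ and $\sigma_{j'}(A)$. The factors $A[j,j+1]$ are the \emph{entries} of $A$, and their concatenation is $\val A$. For a short symbol $\beta$, the notation $\beta[0,K+1]$ stands for $\beta$ itself.

Let $A\to BC$ be a long variable. Let $a$ and $c$ be the largest indices with $\sigma_a(A)\le|B|$ and $\sigma_c(A)\le|C|$. For $j\le a$ we have $\sigma_j(B)=\sigma_j(A)$ if $B$ is long, and $a=0$ if $B$ is short. For $j>a$ the cut of $B$ at $\sigma_j(A)$ is at its end. The same holds for $C$ and $c$. The definition of the cuts therefore gives
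\begin{equation}\label{eq:entries}
A[j,j+1]=\begin{cases}
B[j,j+1]&\text{if }j<a,\\
\underline{B[a,K+1]\;C[0,K+1]}&\text{if }j=a\ge c,\\
\underline{B[a,K+1]\;C[0,a]}\;\;C[a,a+1]&\text{if }j=a<c,\\
C[j,j+1]&\text{if }a<j<c,\\
\underline{C[c,K+1]}&\text{if }a<j=c,\\
\varepsilon&\text{if }j>\max\{a,c\}.
\end{cases}
\end{equation}
Call the at most two entries with an underlined part \emph{new}.

\paragraph{The rules.}
Fix a balanced binary tree over the intervals $[0,1],\dots,[K,K+1]$. For each long $A$ and each tree node $[j,j']$ we need a variable for $A[j,j']$. If the interval contains no new entry, then by \eqref{eq:entries} its factor is empty or we can reuse the variable of $B$ or $C$. Only $\O(\log k)$ nodes remain. Each inner node among them gets a rule concatenating its two children. Any other factor $A[j,j']$ is a product of $\O(\log k)$ tree variables.

For each underlined part we create an item, whose rule lists the $\O(\log k)$ tree variables or short symbols that make it up. The nonempty new entries form a forest. Each is labeled by its item, and in the third case of \eqref{eq:entries} its parent is $C[a,a+1]$, unless that entry is empty. Every such entry is derived by its word in the forest. We define the entries with $j<K$ by the lists of Lemma~\ref{lem:lists}. An entry with $j=K$ is just its item, and we declare it closed. Finally, each long variable receives the rule
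\[
A\to A[0,1]\;A[1,K+1].
\]

If long variables exist, then $k^2\le\log_2N$. By (T1) and (T2), a table of all $\sigma_j$, indexed by the value of $\sigma_K$, can then be computed in time $\O(k\log\log N)=\O(g)$. The indices $a$ and $c$ are found by binary search, and the tree of $A$ is built from those of $B$ and $C$ by path copying. So the long variables cost $\O(g\log k)$ time and size in total.

\subsection{Depth analysis}

\begin{proof}[Proof of Proposition~\ref{prop:left}]
It remains to follow the path to position $i$ of a long variable $A$. Whenever this path enters a symbol, its position within that symbol is at most $i$. Entering a short symbol or a block therefore ends the path after $\O(\log i)$ further steps.

Suppose first that $i\le s$. Since $\cut_s(A)\ge s$, the path enters $A[0,1]$. After $\O((\log\log i)^4)$ steps it reaches a block or an item. By \eqref{eq:entries}, such an item consists of one or two short symbols. The depth is $\O(\log i)$.

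Now let $i>s$, so that $k^2<\log_2i$. The path reaches an entry after $\O(\log k)$ steps. Our rules only rebracket derivations of $\G$. Hence every entry $A'[j,j+1]$ on the path belongs to an occurrence of $A'$ in the derivation tree of $A$ in $\G$ that contains position $i$. As that position lies beyond the cut of $A'$ at $\sigma_j(A')$, we have
\begin{equation}\label{eq:offset}
\sigma_j(A')\le i .
\end{equation}
If $j=K$, the entry is closed. By (T1) its length is at most $|A'|<\sigma_K(A')^2\le i^2$, and $\O(\log i)$ steps remain.

If $j<K$, call $y=\sigma_{j+1}(A')$ the \emph{bound} of the entry. The entry is nonempty, so $\sigma_j(A')<y$. After $\O((\log\log i)^4)$ steps we reach a block or an item. The item belongs to a new entry with the same index $j$ and the same two thresholds. By \eqref{eq:entries}, it consists of short symbols, entries of variables shorter than $y$, and entries of bound at most $\sigma_j(A')$. So after another $\O(\log k)$ steps we reach a short symbol, a closed entry, or an entry with a bound smaller than $y$. Call this a \emph{round}. It takes $\O((\log\log i)^4)$ steps.

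The number of rounds is at most the number of possible bounds. By (T1), only $\O(\log\log i)$ bounds are at most $i$. Consider a bound $y>i$. Then $j\ge1$, since $\sigma_1(A')=s<i$. There are two cases.
\begin{itemize}
\item If $j=1$, then $y\in S_2$ and $y\le|A|$. By (T3) there are $R=\O(\alpha_{k+1}(|A|))$ such values.
\item Let $j\ge2$. The set $S_j$ has no element in $(\sigma_j(A'),y]$. By \eqref{eq:offset}, $\sigma_j(A')$ is therefore the largest element of $S_j$ not exceeding $i$, and $y$ lies before its successor. By (T2) this leaves $\O(\log\log i)$ values for each $j$.
\end{itemize}
The depth is thus
\[
\O\bigl((k\log\log i+R)(\log\log i)^4+\log i\bigr)=\O(\log i+R^2),
\]
where we used $k<\sqrt{\log_2 i}$. By \eqref{eq:ack}, $R^2=\O(\alpha_k(|A|))$.
\end{proof}

\section{Finger search in SLP-compressed strings}\label{sec:finger}

Theorem~\ref{thm:lower} shows that linear size fringe-balanced grammars are not available for all alphabets. To prove Theorem~\ref{thm:finger} we use the working memory of the finger instead. The only preprocessing is to make the SLP contracting, with constant-length right-hand sides, and to compute all lengths. We also need the following result, which we use with keys and attached pointers that fit into $\O(1)$ words.

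\begin{theorem}[P\v{a}tra\c{s}cu and Thorup \cite{PT}]\label{thm:pt}
A set of $w^{\O(1)}$ integers of $w$ bits can be maintained in linear space with constant time per insertion, deletion and predecessor query.
\end{theorem}

\subsection{Windows around the finger}

Each node of the derivation tree covers an interval of positions. An inner node has \emph{class} $h$ if the length of its interval lies in $[2^h,2^{h+1})$. Classes strictly decrease along paths, so nodes of the same class are disjoint.

Let $f$ be the finger. For every class $h\le\log_2N$ we keep a \emph{center} $c_h$ satisfying
\begin{equation}\label{eq:center}
|c_h-f|\le2^h ,
\end{equation}
and we define the \emph{window} $I_h=[c_h-3\cdot2^h,\;c_h+3\cdot2^h]$. It contains all positions within distance $2\cdot2^h$ of $f$, and only positions within distance $4\cdot2^h$. Thus $I_0\subseteq I_1\subseteq\cdots$.

A node of class $h$ is \emph{open} if it meets $I_h$. There are $\O(1)$ open nodes per class, and we keep a list of them. The parent of an open node is open. A node is \emph{visible} if it is the root or a child of an open node. We store the $\O(\log N)$ visible nodes with their symbols in the structure of Theorem~\ref{thm:pt}, ordered first by left endpoint and then by depth.

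The visible nodes that are not open partition the positions. One predecessor query finds the one containing a given position $i$: it is the last stored node whose left endpoint is at most $i$. Opening a node, or closing one without open children, takes $\O(1)$ updates.

\begin{lemma}\label{lem:refresh}
Suppose that every class above $h$ satisfies \eqref{eq:center} and has the correct open nodes. Suppose that every class below $h$ either does so too or is switched off, meaning that none of its nodes is open. Then we can \emph{refresh} class $h$ in constant time, that is, set $c_h=f$ and update its open nodes.
\end{lemma}

\begin{proof}
The new window $I_h$ contains the windows of the lower classes that are switched on, and it is contained in those of the higher classes. So an open node of class $h$ that misses $I_h$ has no open child, and we close it.

A node of class $h$ that meets $I_h$ is the root or has an open parent, and is therefore visible. Its length is at least $2^h$, so it contains one of the seven positions $f+x2^h$ with $-3\le x\le3$. If it is not open yet, the predecessor query for that position finds it, and we open it.
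\end{proof}

\subsection{Solving the finger search problem}

\begin{proof}[Proof of Theorem~\ref{thm:finger}]
For $\access(i)$, find the visible node containing $i$ that is not open. If it is a leaf we are done. Otherwise let $h$ be its class. Since $i\notin I_h$ we have $d>2^{h+1}$, and descending from this node takes time $\O(h+1)=\O(\log d)$.

For $\setfinger(i)$, switch off all classes from the bottom up, set $f=i$, and refresh them from the top down. This takes time $\O(\log N)$. Also reset a move counter $\nu$ to zero.

For $\movefinger(i)$ with $d\ge1$, call the classes $h\le2\lceil\log_2d\rceil+1$ \emph{low}, and proceed as follows.
\begin{enumerate}
\item Switch off the low classes from the bottom up and set $f=i$.
\item Refresh the low classes from the top down.
\item Increment $\nu$. Let $v$ be the number of trailing zeros of $\nu$, and refresh the classes $2v+2$ and $2v+3$ if they exist.
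\end{enumerate}
This takes time $\O(\log d)$. Only the lowest $\O(\log N)$ bits of $\nu$ matter.

It remains to check that, after step 1, every class $h$ that is not low satisfies \eqref{eq:center} for the new finger. Such a class has $h\ge2$, and step 3 refreshes it once in every $2^{\lfloor h/2\rfloor}$ moves. So at most $2^{\lfloor h/2\rfloor}$ moves, including the current one, have happened since its last refresh. The class was not low in any of them, so each had distance at most $2^{\lfloor h/2\rfloor}$. The finger has therefore moved by at most $2^h$.

Hence Lemma~\ref{lem:refresh} applies throughout, and all invariants are restored. A finger uses $\O(\log N)$ words, which is $\O(g)$.
\end{proof}

One question remains open. Can the extension in Theorem~\ref{thm:exact} be chosen so that its auxiliary variables are fringe-balanced as well? Leaves $i$ and $j$ of any derivation tree would then be at distance $\O(\log|i-j|)$, and finger search would become a plain walk in that tree.

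\end{document}
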